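\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathscr H}
\newcommand{\K}{\mathscr K}
\newcommand{\E}{\mathscr E}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\PP}{\mathscr P}
\newcommand{\X}{\mathscr X}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Helton--Howe--Carey--Pincus trace formula for almost commuting contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

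\begin{abstract}
We show that any two Hilbert space contractions with trace class commutator have an integrable principal function on the torus. It gives the traces of commutators of their analytic functions, and its norm is controlled by the trace norm of the commutator. Nothing is assumed about the adjoints or the defect operators. Conversely, every integrable function on the torus is the principal function of such a pair.
\end{abstract}

\maketitle

\section{\bf Introduction}

We are going to prove a trace formula for pairs $(T,R)$ of {\it almost commuting} contractions, i.e., contractions whose commutator $[T,R]=TR-RT$ belongs to the trace class $\bS_1$.

Peller \cite{Pe} studied how $f(T,R)$ changes when a pair of commuting contractions is perturbed. He obtained Lipschitz type and commutator estimates, in particular in the norm of $\bS_1$, for analytic functions in the Besov class $B^1_{\infty,1}(\T^2)$. These results rest on Ando's theorem \cite{An}, and so the perturbed pair has to commute again. A general trace class perturbation of a commuting pair is only almost commuting. Aleksandrov and Peller \cite{AP2} extended the Lipschitz type estimate in $\bS_1$ to noncommuting contractions.

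For almost commuting {\it self-adjoint} operators much more than estimates is known. Helton and Howe \cite{HH} proved that the trace of the commutator of two polynomials in such operators is the integral of their Jacobian against a finite measure. Carey and Pincus \cite{CP1}, \cite{CP2} showed that this measure has a density, the principal function of Pincus \cite{Pi}. They also treated unitary operators. The formula was extended to Besov classes in \cite{AP1}. The recent preprint \cite{AP3} deals with functions of almost commuting unitary operators and contractions and with an extension of the Carey--Pincus formula.

The classical proofs use the adjoints: the operators generate a $*$-algebra that is commutative modulo $\bS_1$. For almost commuting contractions none of $[T^*,R]$, $[T^*,T]$, $[R^*,R]$ need even be compact. To the best of our knowledge, the existence of a principal function, or even of a Helton--Howe measure, has not been established for such pairs. The corresponding passage from unitary operators to contractions for Krein's trace formula \cite{Kr} has a long history, see \cite{MNP}.

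Our main result, Theorem \ref{main}, says that for arbitrary almost commuting contractions there is a function $g\in L^1(\T^2)$ such that
\begin{equation}\label{TF}
\tr\big[p(T,R),q(T,R)\big]=\int_{\T^2}\left(\frac{\partial p}{\partial z}\frac{\partial q}{\partial w}-\frac{\partial p}{\partial w}\frac{\partial q}{\partial z}\right)g\,dm_2
\end{equation}
for all analytic polynomials $p$ and $q$, and
$$
\|g\|_{L^1}\le\const\big\|[T,R]\big\|_{\bS_1}.
$$
Here $m_2$ is normalized Lebesgue measure, and throughout the paper $\const$ denotes an absolute constant. Thus the trace in \eqref{TF} is controlled by the maximum of the Jacobian on the bidisk. This is a tracial substitute for Ando's inequality in the absence of commutativity. In \S\,\ref{inv} we show that every $g\in L^1(\T^2)$ occurs, so the functionals in question are described completely. In \S\,\ref{bes} we extend \eqref{TF} to the Besov class used in \cite{Pe}.

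The difficulty is that the usual dilation constructions take square roots, and so turn trace class errors into Hilbert--Schmidt ones. In \S\,\ref{dil} we lift $R$ to the space of the unitary dilation of $T$ so that these errors have two special features. They are strictly triangular, and they factor through the defects of the lifting. The first feature makes their first order contribution to the trace vanish. The second makes their second order contribution a Hankel form, which is estimated in \S\,\ref{ineq} without loss of a derivative.

Several ingredients are borrowed. Lemma \ref{alg} is the algebraic observation of \cite{HH}. The symbols in \S\,\ref{tf} come from \cite{Pi} and \cite{CP2}. Lemma \ref{lift} is the state space proof of the commutant lifting theorem (see \cite{FF}) with one extra input. Differentiating traces along a segment goes back to \cite{BS}, and in the second order to \cite{Ko}.

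\section{\bf The trace functional}

Hilbert spaces are assumed separable. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms of $\bS_1$ and of the Hilbert--Schmidt class $\bS_2$, and $m$ for normalized Lebesgue measure on $\T$. For $X\in\bS_1$ with singular values $s_1\ge s_2\ge\cdots$ and for $N\ge0$, put
$$
\sigma_N(X)=\sum_{j>N}s_j=\min\{\|X-F\|_1:\ \rank F\le N\}.
$$
Then $\sigma_{N+N'}(X+Y)\le\sigma_N(X)+\sigma_{N'}(Y)$, and $\sigma_N$ does not increase under multiplication by contractions.

Let $\PP$ be the space of analytic polynomials in $z$ and $w$. For $p,q\in\PP$, put
$$
p(T,R)=\sum_{j,k}\widehat p(j,k)T^jR^k,\qquad J(p,q)=p_zq_w-p_wq_z .
$$

\begin{lem}\label{alg}
Let $T$ and $R$ be bounded operators with $[T,R]\in\bS_1$. The formula
$$
\tau(H_w)=\tr[T,H(T,R)],\quad H\in\PP,
$$
defines a linear functional $\tau=\tau_{T,R}$ on $\PP$, and
$$
\tr[p(T,R),q(T,R)]=\tau(J(p,q)),\quad p,q\in\PP.
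$$
\end{lem}

\Pf If $H_w=0$, then $H(T,R)$ commutes with $T$, so $\tau$ is well defined. Put $\{p,q\}=\tr[p(T,R),q(T,R)]$. The map $p\mapsto p(T,R)$ is multiplicative modulo $\bS_1$, and the commutator of a bounded operator with a trace class operator has zero trace. Hence the identity $[X,YZ]=[XY,Z]+[ZX,Y]$ gives $\{p,q_1q_2\}=\{pq_1,q_2\}+\{pq_2,q_1\}$. By induction on the degree of $q$,
$$
\{p,q\}=\{pq_z,z\}+\{pq_w,w\}.
$$
For $p=1$ this reads $\{q_w,w\}=\{z,q_z\}=\tau(q_{zw})$. Thus $\{G,w\}=\tau(G_z)$ for every $G\in\PP$, and so $\{p,q\}=\tau\big((pq_w)_z-(pq_z)_w\big)=\tau(J(p,q))$. $\bl$

\medskip

Let $\X$ be the space of functionals on $\PP$ of the form $h\mapsto\int hg\,dm_2$ with $g\in L^1(\T^2)$. It is a quotient of $L^1(\T^2)$, and its dual is $H^\infty(\T^2)$. By Fej\'er's theorem, the unit ball of $\PP$ is weak-$*$ dense in that of $H^\infty(\T^2)$. Therefore the quotient norm of $\ell\in\X$ is
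\begin{equation}\label{norm}
\|\ell\|=\sup\{|\ell(h)|:\ h\in\PP,\ \|h\|_{L^\infty}\le1\}.
\end{equation}
In particular, $\X$ is closed in the space of all functionals for which \eqref{norm} is finite.

\section{\bf Trace inequalities for functions of one variable}\label{ineq}

In this section $H$ is an analytic polynomial of one variable and $h=H'$. The first lemma combines two standard estimates from the theory of the spectral shift, cf. \cite{MNP}.

\begin{lem}\label{krein}
If $A$ and $B$ are contractions and $A-B\in\bS_1$, then for every $N\ge0$,
$$
\big|\tr(H(A)-H(B))\big|\le2\pi N\|h\|_{L^1}+3\sigma_N(A-B)\|h\|_{L^\infty}.
$$
\end{lem}

\Pf Put $A_s=B+s(A-B)$. By von Neumann's inequality,
\begin{equation}\label{k1}
\big|\tr(H(A)-H(B))\big|=\left|\int_0^1\tr\big(h(A_s)(A-B)\big)\,ds\right|\le\|h\|_{L^\infty}\|A-B\|_1.
\end{equation}

Suppose next that $\rank(A-B)\le N$. For $|\lambda|<1$, the function
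$$
L_s(\lambda)=-\sum_{n\ge1}\frac{\lambda^n}n\tr(A_s^n-B^n)
$$
is a branch of $\log\det\big((I-\lambda A_s)(I-\lambda B)^{-1}\big)$ that is continuous in $s\in[0,1]$, and $L_0=0$. The determinant is a product of at most $N$ factors $1-s\mu_j$, none of which vanishes for $s\in[0,1]$. Hence $v=\im L_1$ satisfies $|v|\le\pi N$. Since $\tr(A^n-B^n)=-2in\widehat v(n)$ for $n\ge1$, we get
\begin{equation}\label{k2}
\big|\tr(H(A)-H(B))\big|=2\left|\int_\T\zeta h(\zeta)v(\bar\zeta)\,dm(\zeta)\right|\le2\pi N\|h\|_{L^1}.
\end{equation}

In general, let $A-B=F+X$ with $\rank F\le N$ and $\|X\|_1=\sigma_N(A-B)$. Put $G=A-X=B+F$ and $K=\psi(|G|)$, where $\psi(s)=1/\max\{1,s\}$. Since $s_j(G)\le1+s_j(X)$, both $\|G-GK\|_1$ and $\|I-K\|_1$ are at most $\tr(|G|-I)_+\le\|X\|_1$. The operators $GK$ and $BK$ are contractions, and
$$
\|A-GK\|_1\le2\|X\|_1,\qquad\rank(GK-BK)\le N,\qquad\|BK-B\|_1\le\|X\|_1.
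$$
It remains to apply \eqref{k1} twice and \eqref{k2} once. $\bl$

\medskip

The next lemma estimates a second order remainder by the {\it first} derivative of $H$. The $\bS_2$ norm of $t$ does not enter the estimate.

\begin{lem}\label{hankel}
Let $A$ be an operator on $\E$ and let $t,x:\K\to\E$ be Hilbert--Schmidt operators. Suppose that $AA^*+tt^*\le I$, and put
$$
A_1=(A+tx^*)(I+xx^*)^{-1}.
$$
Then $A_1$ is a contraction, $\|A_1-A-tx^*\|_1\le\|x\|_2^2$, and
$$
\big|\tr(H(A_1)-H(A))-\tr(h(A)tx^*)\big|\le4\|x\|_2^2\|h\|_{L^\infty}.
$$
\end{lem}

\Pf The operator $A_1(I+xx^*)^{1/2}$ is the product of the contractive row $(A\ \ t)$ and the isometric column $\binom I{x^*}(I+xx^*)^{-1/2}$. With $y=A_1x$, we therefore have
$$
A_1A_1^*+yy^*\le I,\qquad A_1-A=(t-y)x^*,\qquad\|yx^*\|_1\le\|x\|_2^2 .
$$
This proves the first two assertions.

Put $A_s=(1-s)A+sA_1$ for $0\le s\le1$. Since the map $X\mapsto XX^*$ is operator convex,
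$$
(1-s)tt^*+syy^*\le I-A_sA_s^*.
$$
Multiply by $x^*A_s^n$ on the left and by its adjoint on the right, take traces, and sum over $n$. The right-hand sides telescope, and we obtain
\begin{equation}\label{sq}
\sum_{n\ge0}\|x^*A_s^nt\|_2^2\le\frac{\|x\|_2^2}{1-s},\qquad
\sum_{n\ge0}\|x^*A_s^ny\|_2^2\le\frac{\|x\|_2^2}{s},\qquad0<s<1.
\end{equation}

Let $\varphi(s)=\tr(h(A_s)tx^*)$. Then
$$
\varphi'(s)=\sum_{j,k\ge0}\widehat h(j+k+1)\tr\big(x^*A_s^j(t-y)\,x^*A_s^kt\big)
=\int_\T\bar\zeta h(\zeta)\tr\big(\alpha(\zeta)\beta(\zeta)\big)\,dm(\zeta),
$$
where $\alpha(\zeta)=\sum_j\bar\zeta^jx^*A_s^j(t-y)$ and $\beta(\zeta)=\sum_k\bar\zeta^kx^*A_s^kt$. By \eqref{sq} and the Cauchy--Schwarz inequality in $L^2(\T,\bS_2)$,
$$
(1-s)|\varphi'(s)|\le\left(1+\sqrt{\frac{1-s}s}\,\right)\|x\|_2^2\|h\|_{L^\infty}.
$$
Finally,
$$
\tr(H(A_1)-H(A))-\varphi(0)=\int_0^1(1-s)\varphi'(s)\,ds-\int_0^1\tr(h(A_s)yx^*)\,ds.
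$$
The modulus of the right-hand side is at most $(2+\pi/2)\|x\|_2^2\|h\|_{L^\infty}$. $\bl$

\section{\bf An almost commuting dilation}\label{dil}

Let $S$ be multiplication by $z$ on the vector Hardy space $H^2(\E)$. We identify $\E$ with the constant functions.

\begin{lem}\label{lift}
Let $V$ be an isometry on $\K$. Let $Q:\K\to\K'$ and $\Lambda:\K\to\E$ be bounded operators with $\|Q\|<1$. Suppose that $\Gamma$ is a Hilbert--Schmidt operator on $\K$ and
\begin{equation}\label{hyp}
\|QVf\|^2+\|\Lambda f\|^2\le\|Qf\|^2+\tfrac14\|\Gamma f\|^2,\quad f\in\K.
\end{equation}
Then there are a number $r<1$, a bounded operator $Y:\K\to H^2(\E)$ and a Hilbert--Schmidt operator $t:\K\to H^2(\E)$ such that
\begin{equation}\label{l1}
\Lambda+SY-YV=t\Gamma
\end{equation}
and, for every $f\in\K$ and every finitely supported sequence $\{g_n\}_{n\ge0}$ in $\K$,
\begin{equation}\label{l2}
\|Qf\|^2+\Big\|Yf+\sum_{n\ge0}S^ntg_n\Big\|^2\le r^2\Big(\|f\|^2+\sum_{n\ge0}\|g_n\|^2\Big).
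\end{equation}
\end{lem}

\Pf Take $r$ with $\max\{1/2,\|Q\|\}<r<1$, and put $D=(r^2I-Q^*Q)^{1/2}$. By \eqref{hyp},
$$
\|Df\|^2+\|\Lambda f\|^2\le\|DVf\|^2+\|r\Gamma f\|^2.
$$
The column $L=\binom{DV}{r\Gamma}$ is bounded below. Hence
$$
\omega=\begin{pmatrix}a&b\\c&d\end{pmatrix}=\binom D\Lambda(L^*L)^{-1}L^*
$$
is a contraction from $\K\oplus\K$ to $\K\oplus\E$, and $\omega L=\binom D\Lambda$. The entries $b$ and $d$ contain the factor $\Gamma^*$, so they belong to $\bS_2$.

Given $f_0$ and $\{g_n\}$, define $(f_{n+1},e_n)=\omega(f_n,rg_n)$ for $n\ge0$. Since $\omega$ is a contraction,
$$
\sum_n\|e_n\|^2\le\|f_0\|^2+r^2\sum_n\|g_n\|^2.
$$
Moreover, $\sum_nz^ne_n=Of_0+\sum_nS^ntg_n$, where
$$
Of=\sum_{n\ge0}z^nca^nf,\qquad t=r(d+SOb).
$$
Thus $O$ is a contraction and $t\in\bS_2$. Put $Y=OD$. The choice $f_0=Df$ gives \eqref{l2}.

Now choose $f_0=DVf$, $g_0=\Gamma f$, and $g_n=0$ for $n\ge1$. Then $e_0=\Lambda f$ and $f_1=Df$. Therefore $YVf+t\Gamma f=\Lambda f+SYf$, which is \eqref{l1}. $\bl$

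\medskip

Let $T$ be an operator on $\h$ with $\|T\|<1$, and let $D_T=(I-T^*T)^{1/2}$. Its minimal isometric dilation $V$ acts on $\M=\h\oplus\N$, where $\N=H^2(\h)$, by
$$
V(f\oplus k)=Tf\oplus(D_Tf+Sk).
$$
Since $T^{*n}\to0$, the isometry $V$ is a unilateral shift (see \cite{SNF}, Ch. II). We may therefore identify $\M$ with the subspace $H^2(\E)$ of $\K=L^2(\T,\E)$ for some $\E$, so that $V$ is the restriction of the operator $U$ of multiplication by $z$. Since $T^n\to0$, the union of the subspaces $U^{-n}\N$, $n\ge0$, is dense in $\K$.

We denote by $P$ and $P_+$ the orthogonal projections onto $\h$ and $\M$. Operators defined on subspaces of $\K$ are extended by zero when necessary.

\begin{thm}\label{dilation}
Let $\|T\|<1$, $\|R\|<1$ and $C=[T,R]\in\bS_1$. On $\K$ there are a contraction $\widetilde R$, Hilbert--Schmidt operators $t_1,t_2$, and positive Hilbert--Schmidt operators $\Gamma_1,\Gamma_2$ with the following properties.

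{\rm(i)} The subspaces $\N$ and $\M$ are invariant under $\widetilde R$, and $P\widetilde R|\h=R$.

{\rm(ii)} $[U,\widetilde R]=C+t_1\Gamma_1-\Gamma_2t_2^*$.

{\rm(iii)} $\Ran t_1\subset\N$, $\ \Ran\Gamma_1\subset\h$, $\ \Ran\Gamma_2\subset\M$, $\ \Ran t_2\subset\M^\perp$.

{\rm(iv)} For finitely supported sequences $\{g_n\}_{n\ge0}$ in $\K$,
\begin{align*}
\Big\|\widetilde Rf+\sum_nU^nt_1g_n\Big\|^2&\le\|f\|^2+\sum_n\|g_n\|^2,\quad f\in\N,\\
\Big\|\widetilde R^*f+\sum_nU^{-n}t_2g_n\Big\|^2&\le\|f\|^2+\sum_n\|g_n\|^2,\quad f\in\M^\perp.
\end{align*}

{\rm(v)} $\sigma_{2N}(\Gamma_1^2)\le8\sigma_N(C)$ and $\sigma_{6N}(\Gamma_2^2)\le72\sigma_N(C)$ for every $N\ge0$.
\end{thm}

\Pf {\it Step 1: lifting to $\M$.} Put
$$
E_1=(RT)^*RT-(TR)^*TR=-C^*TR-(RT)^*C,\qquad\Gamma_1=2|E_1|^{1/2}.
$$
Then $\sigma_{2N}(\Gamma_1^2)\le8\sigma_N(C)$. On $\M$ we have $PV=TP$, so the operators $Q=RP$ and $\Lambda=D_TRP$ satisfy
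$$
\|QVf\|^2+\|\Lambda f\|^2-\|Qf\|^2=(E_1Pf,Pf)\le\tfrac14\|\Gamma_1f\|^2,\quad f\in\M.
$$
Lemma \ref{lift} gives operators $Y_1$ and $t_1$ from $\M$ to $\N$. Put $R_1=RP+Y_1$. Then $PR_1=RP$ on $\M$, and by \eqref{l1},
\begin{equation}\label{s1}
VR_1-R_1V=C+t_1\Gamma_1.
\end{equation}
By \eqref{l2}, the row
\begin{equation}\label{row}
\big(R_1\ \ t_1\ \ Vt_1\ \ V^2t_1\ \ \cdots\big)
\end{equation}
has norm less than $1$.

{\it Step 2: extension to $\K$.} We apply Lemma \ref{lift} to the isometry $U^*$ on $\K$. This time $Q$ is the adjoint of the row \eqref{row} composed with $P_+$, and $\Lambda f=(R_1^*P_+f)(0)\in\E$.

Let us find an operator $\Gamma$ for which \eqref{hyp} holds. Since $P_+U^*=V^*P_+$, the vectors $QU^*f$, $\Lambda f$ and $Qf$ depend only on $P_+f$. So let $f\in\M$, and put
$$
u=V^*R_1^*f,\qquad v=R_1^*V^*f,\qquad g=t_1^*f.
$$
We have $\|\Lambda f\|^2=\|R_1^*f\|^2-\|u\|^2$ and $\|Qf\|^2=\|R_1^*f\|^2+\sum_{n\ge0}\|t_1^*V^{*n}f\|^2$. Hence
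$$
\|QU^*f\|^2+\|\Lambda f\|^2-\|Qf\|^2=\|v\|^2-\|u\|^2-\|g\|^2.
$$
By \eqref{s1}, $v-C^*f=u+\Gamma_1g$. Therefore
\begin{align*}
\|v\|^2&\le\|u+\Gamma_1g\|^2+2\re(C^*f,v)\\
&\le\|u\|^2+\|g\|^2+\|\Gamma_1u\|^2+\|\Gamma_1g\|^2+2\re(C^*f,v).
\end{align*}
The last three terms add up to $(E_2f,f)$, where
$$
E_2=R_1V\Gamma_1^2V^*R_1^*+t_1\Gamma_1^2t_1^*+VR_1C^*+CR_1^*V^*
$$
is a self-adjoint operator on $\M$. Clearly, $\sigma_{6N}(E_2)\le2\sigma_{2N}(\Gamma_1^2)+2\sigma_N(C)\le18\sigma_N(C)$. Thus $\Gamma_2=2|E_2|^{1/2}$ satisfies both \eqref{hyp} and (v).

Let $Y_2$ and $t$ be the operators given by Lemma \ref{lift}. Let $W$ be the unitary operator from $H^2(\E)$ onto $\M^\perp$ defined by $(Wk)(z)=\bar zk(\bar z)$. Define $\widetilde R$ and $t_2$ by
$$
\widetilde R^*=R_1^*P_++WY_2,\qquad t_2=Wt.
$$
Then $\widetilde R|\M=R_1$, which gives (i). Property (iii) is clear. We have $WS=U^*W$, and $U^*k=V^*k+W(k(0))$ for $k\in\M$. So \eqref{l1} and \eqref{s1} give
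\begin{align*}
U^*\widetilde R^*-\widetilde R^*U^*&=(V^*R_1^*-R_1^*V^*)P_++W(\Lambda+SY_2-Y_2U^*)\\
&=-(C+t_1\Gamma_1)^*+t_2\Gamma_2.
\end{align*}
Passing to adjoints, we get (ii). The first inequality in (iv) follows from the bound for the row \eqref{row}. The second one, and the inequality $\|\widetilde R\|\le1$, follow from \eqref{l2} in Step 2. $\bl$

\section{\bf The trace formula}\label{tf}

We keep the notation $\K=L^2(\T,\E)$ and $U$. A Hilbert--Schmidt operator $t$ on $\K$ corresponds to a function $t(z)$ with values in $\bS_2(\K,\E)$, by the rule $(tg)(z)=t(z)g$. Moreover, $\int\|t(z)\|_2^2\,dm=\|t\|_2^2$.

If $X=tu^*$ with $t,u\in\bS_2$, put $\widehat X(z)=t(z)u(z)^*$. For bounded functions $f,g\in\K$, Parseval's identity gives
\begin{equation}\label{pars}
\sum_{n\in\mathbb Z}(U^nXU^{-n}f,g)=\int_\T\big(\widehat X(z)f(z),g(z)\big)\,dm(z).
\end{equation}
Hence $\widehat X$ depends only on $X\in\bS_1$, and it does so linearly. It is immediate that
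$$
\int_\T\|\widehat X(z)\|_1\,dm\le\|X\|_1,\qquad\int_\T\tr\widehat X(z)\,dm=\tr X,\qquad\rank\widehat X(z)\le\rank X.
$$

\begin{lem}\label{symb}
Let $Z$ be a bounded operator on $\K$ with $[U,Z]\in\bS_1$. Suppose that $U^{-n}ZU^n\to A$ and $U^nZ^*U^{-n}\to B^*$ strongly as $n\to\infty$. Then $A$ and $B$ are multiplications by operator functions $A(z)$ and $B(z)$. For $H\in\PP$ and $X=[U,H(U,Z)]$,
$$
\widehat X(z)=z\big(H(z,B(z))-H(z,A(z))\big)\quad\text{a.e. on }\T.
$$
\end{lem}

\Pf The limits commute with $U$, so they are multiplication operators. Put $G=H(U,Z)$. Then
$$
\sum_{n=-k}^{k-1}U^nXU^{-n-1}=U^kGU^{-k}-U^{-k}GU^k.
$$
As $k\to\infty$, the right-hand side tends weakly to $H(U,B)-H(U,A)$. It remains to apply \eqref{pars}. $\bl$

\medskip

The following inequality is the key estimate of the paper.

\begin{thm}\label{key}
Let $T$ and $R$ be contractions with $C=[T,R]\in\bS_1$. Then for every $h\in\PP$ and every $N\ge0$,
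\begin{equation}\label{keyest}
|\tau_{T,R}(h)|\le\const\big(N\|h\|_{L^1(\T^2)}+\sigma_N(C)\|h\|_{L^\infty(\T^2)}\big).
\end{equation}
\end{thm}

\Pf Replacing $(T,R)$ by $(rT,rR)$ and letting $r\to1$, we may assume that $\|T\|<1$ and $\|R\|<1$. We use the operators of Theorem \ref{dilation}. Let $H\in\PP$ satisfy $H_w=h$.

{\it Passage to symbols.} By (i), $U$ and $\widetilde R$ are block triangular with respect to $\M^\perp\oplus\h\oplus\N$, with middle diagonal blocks $T$ and $R$. By (ii) and (iii), the trace class operator $[U,\widetilde R]$ vanishes on $\N$ and has range in $\M$. So the outer diagonal blocks of $U$ and $\widetilde R$ commute, and
$$
\tau_{T,R}(h)=\tr[T,H(T,R)]=\tr[U,H(U,\widetilde R)].
$$

Since $\widetilde R|\N$ commutes with $U|\N$, the sequence $U^{-n}\widetilde RU^n$ is eventually constant on each subspace $U^{-k}\N$. Hence it has a strong limit $A$, and $A=\widetilde R$ on $\N$. In the same way, $U^n\widetilde R^*U^{-n}$ has a strong limit $B^*$, and $B^*=\widetilde R^*$ on $\M^\perp$. In particular,
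\begin{equation}\label{invar}
A\N\subset\N,\qquad B\M\subset\M.
\end{equation}
By Lemma \ref{symb},
\begin{equation}\label{tausymb}
\tau_{T,R}(h)=\int_\T z\tr\big(H(z,B(z))-H(z,A(z))\big)\,dm(z).
\end{equation}

Multiplying by powers of $U$ and using density, we can extend the inequalities (iv), with $A$ and $B^*$ in place of $\widetilde R$ and $\widetilde R^*$, to all $f\in\K$ and all two-sided finitely supported sequences $\{g_n\}$. This means that a.e. on $\T$,
\begin{equation}\label{rows}
A(z)A(z)^*+t_1(z)t_1(z)^*\le I,\qquad B(z)^*B(z)+t_2(z)t_2(z)^*\le I.
\end{equation}

{\it Removing a part of finite rank.} Let $x_1$ be obtained from $\Gamma_1$ by replacing its $2N$ largest eigenvalues by zero. Let $x_2$ be obtained from $\Gamma_2$ in the same way, with $6N$ eigenvalues. Then $\Ran x_1\subset\h$ and $\Ran x_2\subset\M$. By (ii) and (v),
$$
[U,\widetilde R]=F+C'+t_1x_1^*-x_2t_2^*,
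$$
where $\rank F\le9N$ and $\|C'\|_1+\|x_1\|_2^2+\|x_2\|_2^2\le81\sigma_N(C)$. Consequently, the function
$$
\kappa(z)=\|\widehat{C'}(z)\|_1+\|x_1(z)\|_2^2+\|x_2(z)\|_2^2
$$
satisfies $\int\kappa\,dm\le81\sigma_N(C)$.

{\it The estimate at a point of the circle.} Fix $z\in\T$ outside a null set. In this paragraph $A$, $B$, $t_j$, $x_j$ stand for their values at $z$. By Lemma \ref{symb} with $H(z,w)=w$,
$$
(B+\bar zx_2t_2^*)-(A+\bar zt_1x_1^*)=\bar z\big(\widehat F(z)+\widehat{C'}(z)\big).
$$
Put
$$
A_1=(A+\bar zt_1x_1^*)(I+x_1x_1^*)^{-1},\qquad B_1=(I+x_2x_2^*)^{-1}(B+\bar zx_2t_2^*).
$$
In view of \eqref{rows}, Lemma \ref{hankel} applies to the triples $(A,\bar zt_1,x_1)$ and $(B^*,zt_2,x_2)$. It shows that $A_1$ and $B_1$ are contractions and that $\sigma_{9N}(B_1-A_1)\le\kappa(z)$. We pass from $A$ to $A_1$ by Lemma \ref{hankel}, from $A_1$ to $B_1$ by Lemma \ref{krein}, and from $B_1$ to $B$ by Lemma \ref{hankel} again. This gives
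\begin{equation}\label{point}
z\tr\big(H(z,B)-H(z,A)\big)=\tr\big(h(z,A)t_1x_1^*\big)-\tr\big(h(z,B)x_2t_2^*\big)+\rho(z),
\end{equation}
where
$$
|\rho(z)|\le18\pi N\|h(z,\cdot)\|_{L^1(\T)}+7\kappa(z)\|h\|_{L^\infty(\T^2)}.
$$

{\it Integration.} The integrals over $\T$ of the two traces on the right of \eqref{point} are
$$
\tr\big(x_1^*h(U,A)t_1\big)\qquad\text{and}\qquad\tr\big(t_2^*h(U,B)x_2\big),
$$
where the letters again denote operators on $\K$. By \eqref{invar} and (iii), the range of $h(U,A)t_1$ lies in $\N$, which is orthogonal to $\Ran x_1$. The range of $h(U,B)x_2$ lies in $\M$, which is orthogonal to $\Ran t_2$. So both integrals vanish. By \eqref{tausymb}, $\tau_{T,R}(h)=\int\rho\,dm$, and \eqref{keyest} follows. $\bl$

\medskip

We can now prove the main result.

\begin{thm}\label{main}
Let $T$ and $R$ be contractions with $[T,R]\in\bS_1$. There exists $g\in L^1(\T^2)$ such that trace formula \eqref{TF} holds for all $p,q\in\PP$ and
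$$
\|g\|_{L^1}\le\const\big\|[T,R]\big\|_1.
$$
If $[T,R]$ has finite rank, then \eqref{TF} also holds with a function $g$ such that $\|g\|_{L^\infty}\le\const\rank[T,R]$.
\end{thm}

\Pf Put $\tau=\tau_{T,R}$ and $C=[T,R]$. By \eqref{keyest} and the Hahn--Banach theorem, for each $N$ we can write $\tau=\tau'+\tau''$, where $\tau'$ is given by a function of $L^\infty$ norm at most $\const N$, and the norm \eqref{norm} of $\tau''$ is at most $\const\sigma_N(C)$.

Since $\sigma_N(C)\to0$ and $\X$ is closed, $\tau\in\X$. The case $N=0$ gives $\|\tau\|\le\const\|C\|_1$. As \eqref{norm} is the quotient norm, $\tau$ is given by a function $g$ with $\|g\|_{L^1}\le2\|\tau\|$. Formula \eqref{TF} now follows from Lemma \ref{alg}. For the last assertion, take $N=\rank C$. $\bl$

\medskip

We call any $g\in L^1(\T^2)$ that satisfies \eqref{TF} a {\it principal function} of the pair $(T,R)$. It is determined modulo the functions that annihilate $\PP$. It does not change under trace class perturbations of $T$ and $R$.

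\section{\bf The inverse problem}\label{inv}

The next theorem shows that neither the space $L^1(\T^2)$ nor the norm estimate in Theorem \ref{main} can be improved, apart from the value of the constant.

\begin{thm}
For every $g\in L^1(\T^2)$ there are a unitary operator $T$ and a contraction $R$ such that $\|[T,R]\|_1\le2\|g\|_{L^1}$ and $g$ is a principal function of $(T,R)$.
\end{thm}

\Pf Let $\E=\mathbb C$, and let $P_+$ be the projection of $L^2(\T)$ onto $H^2$. Let $\chi$ be multiplication by the indicator of a set $\Delta\subset\T$ of positive measure. For $|w_0|<1$ and $|w_0+\varepsilon|<1$, the operator
$$
Z=w_0I+\varepsilon\chi P_+\chi
$$
is a contraction, and $[U,Z]$ has trace norm $|\varepsilon|m(\Delta)$. Lemma \ref{symb} applies with $A=w_0I+\varepsilon\chi$ and $B=w_0I$. It gives
$$
\tau_{U,Z}(h)=-\int_\Delta z\int_{w_0}^{w_0+\varepsilon}h(z,w)\,dw\,dm(z).
$$

Given $\lambda\in\mathbb C$, take $\varepsilon=-\lambda/(n\,m(\Delta))$ with large $n$, and form the orthogonal sum of $n$ copies of $(U,Z)$. Its commutator has trace norm $|\lambda|$. By the Cauchy estimates, its trace functional tends in $\X$ to $\lambda\ell_{\Delta,w_0}$ as $n\to\infty$, where
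$$
\ell_{\Delta,w_0}(h)=\frac1{m(\Delta)}\int_\Delta zh(z,w_0)\,dm(z).
$$
For $h\in H^\infty(\T^2)$ we have $\sup_{\Delta,w_0}|\ell_{\Delta,w_0}(h)|=\|h\|_{L^\infty}$. By the Hahn--Banach theorem, the closed absolutely convex hull of these functionals is the unit ball of $\X$.

Taking finite orthogonal sums, we conclude that for every $\ell\in\X$ there are a unitary operator $T_1$ and a contraction $R_1$ such that
$$
\big\|[T_1,R_1]\big\|_1\le\|\ell\|,\qquad\|\ell-\tau_{T_1,R_1}\|\le\tfrac12\|\ell\|.
$$
Start with the functional given by $g$, repeat the construction with the remainder, and take the orthogonal sum of all the pairs obtained. $\bl$

\section{\bf Besov functions and determinants}\label{bes}

Let $\mathscr B=B^1_{\infty,1}(\T^2)_+$ be the analytic Besov class, see \cite{Pe}, \S\,2. The space $\PP$ is dense in $\mathscr B$, and the norm of $\mathscr B$ dominates the sup norms of the first order derivatives.

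We use two results of \cite{AP2} on arbitrary pairs of contractions. First, the map $p\mapsto p(T,R)$ extends to a bounded linear map on $\mathscr B$. Second,
\begin{equation}\label{AP}
\|p(T_1,R_1)-p(T_2,R_2)\|_1\le\const\|p\|_{\mathscr B}\max\big\{\|T_1-T_2\|_1,\|R_1-R_2\|_1\big\}.
\end{equation}

\begin{thm}\label{besov}
Let $T$ and $R$ be almost commuting contractions with principal function $g$. If $p,q\in\mathscr B$, then $[p(T,R),q(T,R)]\in\bS_1$ and trace formula \eqref{TF} holds.
\end{thm}

\Pf Let $p\in\PP$ and $0<r<1$. Let $Q$ be a bounded operator such that $[T,Q]$ and $[R,Q]$ are in $\bS_1$. Conjugate the pair $(rT\oplus rT,\,rR\oplus rR)$ by $\left(\begin{smallmatrix}I&\varepsilon Q\\0&I\end{smallmatrix}\right)$. For small $\varepsilon>0$ we again obtain contractions. Applying \eqref{AP} to these two pairs and letting $r\to1$, we get
$$
\big\|[p(T,R),Q]\big\|_1\le\const\|p\|_{\mathscr B}\max\big\{\|[T,Q]\|_1,\|[R,Q]\|_1\big\}.
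$$
Use this first for $q\in\PP$ with $Q=T$ and $Q=R$, and then for $p$ with $Q=q(T,R)$. It follows that
$$
\big\|[p(T,R),q(T,R)]\big\|_1\le\const\|p\|_{\mathscr B}\|q\|_{\mathscr B}\big\|[T,R]\big\|_1,\quad p,q\in\PP.
$$
Thus both sides of \eqref{TF} extend by continuity to $\mathscr B\times\mathscr B$. $\bl$

\medskip

We finish with the analog of the exponential representation of determining functions obtained in \cite{CP1}.

\begin{cor}
Under the hypotheses of Theorem \ref{besov}, for $|\lambda|>1$ and $|\mu|>1$,
$$
\det\big((T-\lambda)(R-\mu)(T-\lambda)^{-1}(R-\mu)^{-1}\big)=\exp\int_{\T^2}\frac{g(z,w)\,dm_2(z,w)}{(z-\lambda)(w-\mu)}.
$$
\end{cor}

\Pf For bounded operators $X$ and $Y$ with $[X,Y]\in\bS_1$, Pincus's identity states that $\det(e^Xe^Ye^{-X}e^{-Y})=\exp\tr[X,Y]$, see \cite{HH}. Apply it to $X=\log(I-T/\lambda)$ and $Y=\log(I-R/\mu)$, and use Theorem \ref{besov}. $\bl$

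\end{document}
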